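\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\Gr}{Gr}
\newcommand{\Rect}{\operatorname{Rect}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\ii}{\mathbf i}
\newcommand{\ee}{\mathbf e}
\newcommand{\Bounded}{\textup{\textsc{Bounded}}}
\newcommand{\Valid}{\textup{\textsc{Valid}}}

\title{Complexity of multiplicative inequalities in total positivity}
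\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fallat and Johnson asked in 2000 for a description of the inequalities between products of minors that hold for all totally positive matrices. We show that, in several precise senses, there is no good description. Deciding whether such an inequality holds is complete for the universal theory of the reals. Deciding whether it holds up to a constant factor is coNP-complete, already for matrices with three rows. For large matrices of a fixed size, the valid inequalities are not finitely generated and have no semidefinite description. The proofs adapt the rectangles seed of (Serhiyenko--Sherman-Bennett--Williams 2018) to obtain a retraction of the positive Grassmannian onto any positroid cell. This retraction transports inequalities together with their optimal constants.
\end{abstract}

\maketitle

\section{Introduction}

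We prove that the multiplicative inequalities between minors of totally positive matrices are as hard to recognize as arbitrary polynomial inequalities over the reals. If constant factors are ignored, the problem is still intractable as soon as the matrices have three rows. This section fixes notation, states the results, and lists some consequences. Standard facts about total positivity and complexity are postponed to Section~\ref{sec:background}.

A real matrix is \emph{totally positive} if all of its minors are positive. Such matrices satisfy the inequalities of Hadamard, Fischer and Koteljanskii, each of which compares two products of minors. Fallat and Johnson \cite{FJ} posed the general problem; see also the introduction of \cite{GGS}.

\begin{problem}\label{prob}
Describe the ratios of products of minors that are bounded, and those that are bounded by $1$, on the set of totally positive matrices.
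\end{problem}

The known cases have attractive answers. For ratios with two minors above and two below, there is a combinatorial criterion, due to Fallat, Gekhtman and Johnson \cite{FGJ} for principal minors and to Skandera \cite{Sk} in general. Boocher and Froehle \cite{BF} factored these ratios into \emph{primitive} ones, which come from three-term Pl\"ucker relations. Soskin and Gekhtman \cite{SG} proved that the bounded ratios form a polyhedral cone, and found generators that are not primitive. Gekhtman, Greenberg and Soskin \cite{GGS} used cluster algebras of finite type to solve Problem~\ref{prob} for the Grassmannians $\Gr_{2,n}$, $\Gr_{3,6}$, $\Gr_{3,7}$ and $\Gr_{3,8}$, and they computed the cone for $\Gr_{4,8}$. The closest negative results concern other classes of matrices. Huang, Huh, Soskin and Wang \cite{HHSW} related the bounded ratios of Lorentzian matrices to the dual of the cut cone. Boege and Bouthat \cite{BB} showed that the multiplicative inequalities between principal minors of positive definite matrices do not form a polyhedral cone.

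Our tool comes from a different direction. Serhiyenko, Sherman-Bennett and Williams \cite{SSW} showed that an open Schubert variety has a cluster seed made of Pl\"ucker coordinates of the ambient Grassmannian, indexed by the boxes of a Young diagram. They call it the \emph{rectangles seed}, and they reach other Pl\"ucker seeds from it by three-term relations. Galashin and Lam \cite{GL} extended the plabic graph seeds to all open positroid varieties. A seed of this kind can also be evaluated at a point \emph{outside} the variety, and the values then determine a point inside it.

In this paper we use that observation to move inequalities from a positroid cell to the whole positive Grassmannian, with no loss in the constant. We may therefore work on cells where the relevant minors are binomials, and there we can encode graphs and polynomials. The outcome is a negative solution of Problem~\ref{prob}. Consequences that need no hypothesis from complexity theory are given in Section~\ref{sec:applications}.

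\subsection{Notation for ratios of minors}

Let $\TP_{k,m}$ be the set of totally positive $k\times m$ matrices. A \emph{ratio} is a function $R=\prod\Delta^{c_\Delta}$ on $\TP_{k,m}$, where $\Delta$ runs over the minors and $c_\Delta\in\R$. We identify $R$ with its exponent vector, and call it \emph{integral} if the exponents are integers. We study the convex cones
\[
\cB_{k,m}=\{R:\sup R<\infty\}\qquad\text{and}\qquad\cC_{k,m}=\{R:\sup R\le1\}.
\]

For each fixed $k$ there are two decision problems, $\Bounded_k$ and $\Valid_k$. The input is an integer $m$ and an integral ratio $R$. The question is whether $R\in\cB_{k,m}$, respectively $R\in\cC_{k,m}$. We write $m$ and the exponents in unary, so $R$ is given by two lists of minors. Our upper bounds also hold for exponents in binary.

A cone $K$ is a \emph{shadow} of a cone $C$ if $K=\pi(\Lambda^{-1}(C))$ for linear maps $\pi$ and $\Lambda$ with a common finite-dimensional domain. A shadow of a shadow of $C$ is a shadow of $C$. Let $\cP_{d,2p}$ be the cone of forms of degree $2p$ that are nonnegative on $\R^d$. For a vector or polynomial $c$, we write $\|c\|$ for the sum of the absolute values of its coefficients.

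\subsection{Notation for the Grassmannian}

Let $[n]=\{1,\dots,n\}$. For a $k\times n$ matrix $X$ and a $k$-subset $I\subset[n]$, let $\Delta_I(X)$ be the maximal minor in the columns $I$. We abbreviate $S\cup\{a,b\}$ to $Sab$. The subsets $\Gr_{k,n}^{>0}$ and $\Gr_{k,n}^{\ge0}$ of the real Grassmannian consist of the points represented by matrices with all $\Delta_I>0$, respectively all $\Delta_I\ge0$. We always use such representatives. The \emph{positroid} of $X\in\Gr_{k,n}^{\ge0}$ is the matroid $\cM=\{I:\Delta_I(X)>0\}$. The \emph{positroid cell} $\Pi_\cM$ is the set of all points of $\Gr_{k,n}^{\ge0}$ with positroid $\cM$.

There is a standard bijection $\TP_{k,m}\to\Gr_{k,k+m}^{>0}$ under which the minors become the functions $\Delta_I/\Delta_{[k]}$ \cite[Section 3]{Pos}. So a ratio is the same thing as a monomial of total degree zero in the $\Delta_I$, and we use the two descriptions interchangeably.

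\subsection{The main result}

Our first theorem locates the point at which Problem~\ref{prob} becomes hard.

\begin{theorem}\label{thm:conp}
For every $k\ge3$, the problem $\Bounded_k$ is coNP-complete and the problem $\Valid_k$ is coNP-hard.
\end{theorem}

For $k=2$ both problems can be solved in polynomial time by linear programming, since both cones are generated by the primitive ratios \cite{GGS}. For more rows we determine the complexity of $\Valid_k$ exactly. The class $\forall\R$ is recalled in Section~\ref{sec:complexity}.

\begin{theorem}\label{thm:real}
For every $k\ge7077$, the problem $\Valid_k$ is $\forall\R$-complete.
\end{theorem}

Behind Theorem~\ref{thm:real} is a universality statement about the cones themselves.

\begin{theorem}\label{thm:shadow}
Let $d\ge1$, $p\ge2$ and $k\ge7061+4p^2$. For all sufficiently large $m$, the cone $\cP_{d,2p}$ of nonnegative forms is a shadow of $\cC_{k,m}$.
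\end{theorem}

\begin{remark}
We have not tried to minimize the number $7077$. All but $16$ of these rows carry one fixed ratio whose supremum is exactly $4$ (Proposition~\ref{prop:four}). Its role is to cancel a power of $4$, so the exact value is essential. Incidentally, it shows that $\cB_{k,m}\ne\cC_{k,m}$ for large $k$ and $m$, contrary to a conjecture recorded in \cite{BF,GGS}. We do not determine the exact complexity of $\Valid_k$ for $3\le k<7077$, and we do not treat the restriction of Problem~\ref{prob} to principal minors.
\end{remark}

\subsection{Outline of the proof}

The first step, in Section~\ref{sec:seed}, is to attach a rectangles seed to any positroid $\cM$. Matching the values of the seed gives a map $\Gr_{k,n}^{>0}\to\Pi_\cM$. It distorts each Pl\"ucker coordinate in $\cM$ by at most a fixed power of a ratio $U_\cM$, which is at most $1$ everywhere and equals $1$ on the cell. Multiplying by a power of $U_\cM$ therefore turns a supremum over the cell into a supremum over totally positive matrices.

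The second step, in Section~\ref{sec:polygon}, applies this to points on the sides of a polygon. The smallest example is the matrix
\[
\begin{pmatrix}1&1&0&0&0&c\\0&a&1&1&0&0\\0&0&0&b&1&1\end{pmatrix},
\qquad\Delta_{246}=1+abc.
\]
Placing many points on each side, we obtain ratios whose logarithms are linear combinations of the functions $\log(e^t+2+e^{-t})$, for various linear forms $t$. At infinity this function looks like $|t|$. That lets us encode cuts in graphs and prove Theorem~\ref{thm:conp}.

The third step, in Sections~\ref{sec:four} and~\ref{sec:forms}, uses the same function near $t=0$. After removing its constant term $\log4$, we arrange that the leading term of the Taylor expansion is any prescribed form of degree $2p$, and that this form alone decides the inequality. This gives Theorems~\ref{thm:real} and~\ref{thm:shadow}.

\subsection{Applications of the main result}\label{sec:applications}

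A criterion like Skandera's, or a factorization into primitive ratios, is a certificate that can be checked in polynomial time. By Theorem~\ref{thm:conp}, no system of such certificates covers all bounded ratios on matrices with three rows, unless $\mathrm{NP}=\mathrm{coNP}$.

The proof also gives an unconditional bound. Recall from \cite{GGS} that $\cB_{3,m}$ is generated by primitive ratios for $m\le5$. The number of primitive ratios grows only polynomially with $m$.

\begin{corollary}\label{cor:rays}
Every generating set of the cone $\cB_{3,m}$ has at least $2^{\Omega(m)}$ elements.
\end{corollary}

For a fixed size of matrix, the bounded ratios are at least finitely generated \cite{SG}. For the valid inequalities even this fails.

\begin{corollary}\label{cor:wild}
Let $k\ge7077$ and let $m$ be sufficiently large. Then:
\begin{enumerate}
\item no finitely generated subcone of $\cC_{k,m}$ contains all the integral ratios in $\cC_{k,m}$;
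\item $\cC_{k,m}$ is not a linear image of a spectrahedron;
\item $\cC_{k,m}$ is not semialgebraic.
\end{enumerate}
\end{corollary}

\section{Background on total positivity and complexity}\label{sec:background}

\subsection{Background on total positivity}

The set $\Gr_{k,n}^{>0}$ is dense in $\Gr_{k,n}^{\ge0}$ \cite{Pos}. Likewise $\TP_{k,m}$ is dense in the set of matrices with nonnegative minors \cite{Wh}. A block diagonal matrix with totally positive rectangular blocks, padded by zero rows and columns, has nonnegative minors. This gives the following.

\begin{lemma}\label{lem:blocks}
Let $k\ge k'+k''$ and $m\ge m'+m''$. For $A\in\TP_{k,m}$, let $A'$ and $A''$ be its first two diagonal blocks, of sizes $k'\times m'$ and $k''\times m''$. The pairs $(A',A'')$ form a dense subset of $\TP_{k',m'}\times\TP_{k'',m''}$. In particular, adding rows or columns does not change the supremum of a ratio.
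\end{lemma}

Consider an acyclic planar network in a disk, with positive edge weights. Suppose that its boundary vertices are $1,\dots,n$ in cyclic order, that $k$ of them are sources, and that the rest are sinks. Its \emph{boundary measurement matrix} has the identity in the source columns. The entry for a source $i$ and a sink $j$ is the total weight of the paths from $i$ to $j$, multiplied by $-1$ for each source strictly between $i$ and $j$. We use two facts from \cite{Pos}; the first is a form of Lindstr\"om's lemma.

\begin{proposition}\label{prop:networks}
The minor $\Delta_I$ of the boundary measurement matrix is the total weight of the families of vertex-disjoint paths from the sources outside $I$ to the sinks in $I$. For the $k\times m$ grid network, these matrices represent all points of $\Gr_{k,k+m}^{>0}$, and no others.
\end{proposition}

For a $(k-2)$-set $S$ and $a<b<c<d$ outside $S$, the three-term Pl\"ucker relation is
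\begin{equation}\label{eq:three}
\Delta_{Sac}\Delta_{Sbd}=\Delta_{Sab}\Delta_{Scd}+\Delta_{Sad}\Delta_{Sbc}.
\end{equation}

\begin{definition}\label{def:U}
Let $\cM$ be a positroid. For each relation \eqref{eq:three} in which exactly one of the two terms on the right is nonzero on $\Pi_\cM$, divide that term by the left side. Let $U_\cM$ be the product of all these ratios.
\end{definition}

The ratio $U_\cM$ involves only coordinates in $\cM$, and it equals $1$ on $\Pi_\cM$. On $\Gr_{k,n}^{>0}$ each of its factors lies between $U_\cM$ and $1$.

\subsection{Background on complexity}\label{sec:complexity}

The class $\exists\R$ consists of the problems that reduce in polynomial time to deciding whether a system of polynomial equations and inequalities over $\mathbb Z$ has a real solution. The class $\forall\R$ consists of their complements; it contains coNP. See \cite{SS}. We use three published results.

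\begin{enumerate}
\item[(C1)] Given a simple graph and an integer $K$, deciding whether every cut has at most $K$ edges is coNP-complete \cite{GJS}.
\item[(C2)] Deciding whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$ has a solution with all variables in $[\frac12,2]$ is $\exists\R$-complete \cite{AAM}.
\item[(C3)] If an integer polynomial of degree at most $4$ in $d$ variables, with coefficients of at most $b$ bits, is positive on $[-4,4]^d$, then its minimum there is at least $2^{-2^{\mathrm{poly}(d,b)}}$ \cite{JPT}.
\end{enumerate}

The next lemma is an application of the standard repeated squaring argument, as in \cite{SS}. We include a proof because we need small coefficients.

\begin{lemma}\label{lem:quartic}
Deciding whether a quartic form with integer coefficients, written in unary, is nonnegative is $\forall\R$-hard.
\end{lemma}

\begin{proof}
Take a system as in (C2). For each variable $x$, add a variable $x'$ and the equation $(2x-1)(2-x)=x'^2$. Let $Q$ be the sum, over all equations, of the squared difference of the two sides. Then $Q$ has a real zero if and only if the original system is solvable. Also $Q\ge1$ outside the box in which all variables lie in $[-4,4]$. By (C3) we can choose $M\ge1$, of polynomial size, so that $Q\ge2\epsilon^2$ everywhere in the unsolvable case, where $\epsilon=4^{-2^M}$.

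Take new variables $y_1,\dots,y_M$. Put $y_0=\frac14$, $z_i=y_i-y_{i-1}^2$, $\zeta^2=\sum z_i^2$ with $\zeta\ge0$, and
\[
Q'=16\zeta^2-y_M^2+y_M^4.
\]
At the point $y_i=4^{-2^i}$ we have $Q'=\epsilon^4-\epsilon^2<0$. We claim that $Q'\ge-2\epsilon^2$ everywhere. If $\zeta\ge\frac18$ then $Q'\ge0$. Otherwise induction on $i$ gives $|y_i|\le\frac14$ and $|y_i-4^{-2^i}|\le2\zeta$. Hence $y_M^2\le2\epsilon^2+8\zeta^2$, which proves the claim.

So $16(Q+Q')$ is nonnegative exactly when the system is unsolvable. The same is true of its homogenization, whose coefficients are integers of polynomial size.
\end{proof}

\section{The rectangles seed of a positroid cell}\label{sec:seed}

Fix a positroid $\cM$ and let $B$ be its lexicographically smallest basis. Every point of $\Pi_\cM$ has a reduced row echelon form with pivot columns $B$. We index the rows by $B$. The free entries $x_{ij}$ of such an echelon matrix correspond to the pairs $i<j$ with $i\in B$ and $j\notin B$. These pairs are the \emph{boxes} of a Young diagram.

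The \emph{window} of a $k$-set $I$ is the smallest interval containing the symmetric difference of $I$ and $B$. For an echelon matrix, $\Delta_I$ is up to sign the minor with rows $B\setminus I$ and columns $I\setminus B$. So it depends only on boxes inside the window. If the window is $[i,j]$ and $(i,j)$ is not a box, this minor has a zero row or column and vanishes. If $(i,j)$ is a box, then $I=J\cup j$, where $J$ is a $(k-1)$-subset of $[n]\setminus\{i,j\}$ that agrees with $B$ outside $[i,j]$.

Call such a set $J$ \emph{good} for the box $(i,j)$ if $J\cup i\in\cM$. The set $B\setminus i$ is good. After their common part outside the window is removed, the good sets are the bases of a minor of the matroid $\cM$. By the greedy algorithm, there is a unique good set $J_{ij}$ with the largest sum of elements. In every other good set, some element can be replaced by a larger one so that the set stays good.

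\begin{definition}
Put $\Rect(i,j)=J_{ij}\cup j$. The \emph{rectangles seed} of $\cM$ consists of $\Delta_B$ and the coordinates $\Delta_{\Rect(i,j)}$ with $\Rect(i,j)\in\cM$.
\end{definition}

For the top cell, these are the coordinates indexed by rectangular Young diagrams. We borrow the name from \cite{SSW}, although we do not use any cluster structure. Closely related coordinates on positroid cells were introduced by Talaska \cite{Tal} and by Launois and Lenagan \cite{LL}. Boretsky \cite{Bor} recovers all Pl\"ucker coordinates from extremal ones by three-term relations. What we need is the following estimate away from the cell.

\begin{theorem}\label{thm:retract}
There is a constant $N=N(\cM)$ with the following property. For every $k\times n$ matrix $X$ with positive maximal minors, there is a matrix $X'$ representing a point of $\Pi_\cM$ that agrees with $X$ on the rectangles seed and satisfies
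\begin{equation}\label{eq:retract}
\bigl|\log\Delta_I(X)-\log\Delta_I(X')\bigr|\le N\,|\log U_\cM(X)|\qquad\text{for all }I\in\cM.
\end{equation}
\end{theorem}

\begin{proof}
We may assume $\Delta_B(X)=1$. Fix an echelon matrix $X_0$ representing a point of $\Pi_\cM$. We construct an echelon matrix $X'$ with pivot columns $B$, choosing $x_{ij}$ in order of increasing $j-i$. At the same time we prove the following by induction on the length of the window of $I$.
\begin{itemize}
\item[$(*)$] If $I\notin\cM$ then $\Delta_I(X')=0$. If $I\in\cM$ then $\Delta_I(X')>0$, and \eqref{eq:retract} holds for $I$ with a constant independent of $X$.
\end{itemize}
This is clear for $I=B$, and for sets whose window is not given by a box. So fix a box $(i,j)$. A set that agrees with $B$ outside $[i,j]$, and that contains $i$ or omits $j$, has a smaller window. Hence $(*)$ is known for all such sets.

The minor $\Delta_{\Rect(i,j)}(X')$ is an affine function of $x_{ij}$ with slope $\pm\Delta_{J_{ij}\cup i}(X')\ne0$. Choose $x_{ij}$ so that this minor equals $\Delta_{\Rect(i,j)}(X)$ if $\Rect(i,j)\in\cM$, and equals $0$ otherwise. Then $(*)$ holds for $\Rect(i,j)$. Now let $I=J\cup j$ be any other set with window $[i,j]$.

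\emph{Case 1: $J$ is good.} We use descending induction on the sum of the elements of $J$. Write $J=S\cup a$, where $S\cup b$ is good and $i<a<b<j$. Then $I=Saj$, and
\begin{equation}\label{eq:case1}
\Delta_{Sib}\,\Delta_I=\Delta_{Sia}\Delta_{Sbj}+\Delta_{Sij}\Delta_{Sab}.
\end{equation}
We know $(*)$ for the five sets other than $I$, and $Sib\in\cM$. So $\Delta_I(X')$ has the same sign as $\Delta_I(X_0)$.

\emph{Case 2: $J$ is not good.} If $\Delta_I$ vanishes at both $X_0$ and $X'$, there is nothing to prove. Otherwise $I$ and $B$ are both bases of the matroid of one of these two matrices. By basis exchange there are $b\in I\setminus B$ and $a\in B\setminus I$ such that $(I\setminus b)\cup i$ and $J\cup a$ are bases of that matroid. The minor $\Delta_{J\cup i}$ vanishes at both matrices, so $b\ne j$ and $a\ne i$.

Put $S=J\setminus b$. By induction $Sij$ and $Sab$ lie in $\cM$, while $Sib$ does not. If $a<b$, the relation \eqref{eq:three} for $i<a<b<j$ fails at $X_0$, since its left side is zero and its right side is positive. So $i<b<a<j$, and the relation reads
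\begin{equation}\label{eq:case2}
\Delta_{Sia}\,\Delta_I=\Delta_{Sib}\Delta_{Saj}+\Delta_{Sij}\Delta_{Sab}.
\end{equation}
The first term on the right vanishes at $X_0$ and at $X'$. Evaluating at $X_0$ shows that $Sia$ and $I$ lie in $\cM$. Evaluating at $X'$ then gives $\Delta_I(X')>0$.

It remains to prove the estimate when $I\in\cM$. In \eqref{eq:case1} or \eqref{eq:case2}, delete any term that vanishes on $\Pi_\cM$, and solve for $\Delta_I$. This gives a subtraction-free expression in coordinates of $\cM$ for which $(*)$ is already known, say with constant $N'$. At $X'$ the expression equals $\Delta_I(X')$. At $X$ it equals $\Delta_I(X)$ times a number in $[U_\cM(X),1]$, by Definition~\ref{def:U}. So \eqref{eq:retract} holds for $I$ with constant $3N'+1$.
\end{proof}

\begin{corollary}\label{cor:transfer}
Let $R$ be a ratio involving only coordinates in $\cM$. For all sufficiently large $N'$,
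\[
\sup_{\Gr_{k,n}^{>0}}R\,U_\cM^{N'}=\sup_{\Pi_\cM}R.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:retract} we have $R(X)U_\cM(X)^{N'}\le R(X')$ for all $X$, once $N'$ is large. Conversely, each point of $\Pi_\cM$ is a limit of points of $\Gr_{k,n}^{>0}$. At such a point $R\,U_\cM^{N'}$ is continuous and equals $R$.
\end{proof}

\section{Points on the sides of a polygon}\label{sec:polygon}

\subsection{Ratios from polygons}

Throughout the rest of the paper we write
\[
g(t)=\log(e^t+2+e^{-t}),\qquad h(t)=g(t)-\log4=2\log\cosh(t/2).
\]
Fix $k\ge3$ and let $L\ge1$. An \emph{array} is a family of real numbers $a=(a_j(i))$, with $j\in[k]$ and $-L\le i\le L$. Let $\mathcal T$ be the set of tuples $\ii=(i_1,\dots,i_k)$ of integers in $[-L,L]$ with sum zero. For $c\in\R^{\mathcal T}$ put
\[
a(\ii)=a_1(i_1)+\dots+a_k(i_k),\qquad f_c(a)=\sum_{\ii\in\mathcal T}c_\ii\,g(a(\ii)).
\]

\begin{proposition}\label{prop:polygon}
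Let $n=k(2L+2)$. There are integral ratios $H_\ii$, for $\ii\in\mathcal T$, and $U$ on $\Gr_{k,n}^{>0}$, computable in time polynomial in $L$, with the following property. For $c\in\R^{\mathcal T}$ and $N\in\R$, the ratio $R_{c,N}=U^N\prod H_\ii^{c_\ii}$ satisfies
\[
\log\sup R_{c,N}\ge\sup_af_c(a).
\]
Equality holds if $N\ge N_k\|c\|$, where $N_k$ depends only on $k$.
\end{proposition}

\begin{proof}
Label the columns, in order, by
\[
o_1,\ (1,-L),\dots,(1,L),\quad o_2,\ (2,-L),\dots,(2,L),\quad\dots,\quad o_k,\ (k,-L),\dots,(k,L).
\]
Put $O=\{o_1,\dots,o_k\}$ and $o_{k+1}=o_1$. For $v=(j,i)$ let $\alpha_v=\Delta_{(O\setminus o_j)\cup v}$ and $\beta_v=\Delta_{(O\setminus o_{j+1})\cup v}$. For $\ii\in\mathcal T$ let $V=V(\ii)=\{(j,i_j):j\in[k]\}$, and define
\[
H_\ii=\frac{\Delta_V^2\,\Delta_O^{2k-2}}{\prod_{v\in V}\alpha_v\beta_v}.
\]

Let $\ee_1,\dots,\ee_k$ be the standard basis and put $\ee_{k+1}=(-1)^{k-1}\ee_1$. Suppose that each $a_j(i)$ is strictly increasing in $i$. Let $X(a)$ be the matrix whose column $o_j$ is $\ee_j$ and whose column $(j,i)$ is $\ee_j+e^{a_j(i)}\ee_{j+1}$. It is built from the identity matrix by repeatedly inserting, between two adjacent columns, a positive combination of them. Here the column following the last one is understood to be $\ee_{k+1}$. Such an insertion keeps the maximal minors nonnegative, and the new positroid depends only on the old one. So $X(a)\in\Gr_{k,n}^{\ge0}$. For the same reason, the submatrix with columns $O\cup V$ has a positroid $\mathcal W$ on $2k$ elements that depends only on $k$.

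Normalize any point of $\Pi_{\mathcal W}$ to have the identity in the columns $O$. Its column $v=(j,i_j)$ is then $\alpha_v\ee_j+\beta_v\ee_{j+1}$, so $\Delta_V=\prod\alpha_v+\prod\beta_v$. Hence
\begin{equation}\label{eq:whirl}
\log H_\ii=g\Bigl(\sum_{v\in V}\log(\beta_v/\alpha_v)\Bigr)\qquad\text{on }\Pi_{\mathcal W}.
\end{equation}
Let $U_\ii$ be the ratio $U_{\mathcal W}$ applied to the columns $O\cup V(\ii)$, and put $U=\prod_\ii U_\ii$.

At $X(a)$ we have $U=1$ and $\log R_{c,N}=f_c(a)$. Any array becomes increasing when $a_j(i)$ is replaced by $a_j(i)+Mi$ with $M$ large. This does not change $f_c$, because the tuples have sum zero. Density now gives the inequality.

Conversely, let $X\in\Gr_{k,n}^{>0}$, and define an array by $a_j(i)=\log(\beta_{(j,i)}/\alpha_{(j,i)})$ evaluated at $X$. Apply Theorem~\ref{thm:retract} to $\mathcal W$ and the columns $O\cup V(\ii)$ of $X$. Since $|g'|\le1$, equation \eqref{eq:whirl} gives
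\[
\bigl|\log H_\ii(X)-g(a(\ii))\bigr|\le N_k|\log U_\ii(X)|\le N_k|\log U(X)|
\]
for a constant $N_k$. So $\log R_{c,N}(X)\le f_c(a)$ when $N\ge N_k\|c\|$.
\end{proof}

\begin{lemma}\label{lem:trop}
Let $\bar f_c(a)=\sum c_\ii|a(\ii)|$. If $\bar f_c\le0$ everywhere, then $f_c\le0$ everywhere. Otherwise $f_c$ is unbounded above.
\end{lemma}

\begin{proof}
The function $g''/2$ is an even probability density, and $g(t)=\frac12\int|t+\xi|\,g''(\xi)\,d\xi$. Indeed, both sides have the same second derivative, and both equal $|t|+o(1)$ at infinity. Adding $\xi$ to every $a_1(i)$ adds $\xi$ to every $a(\ii)$. So $f_c(a)$ is an average of values of $\bar f_c$. The second claim holds because $\bar f_c$ is positively homogeneous and $f_c-\bar f_c$ is bounded.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conp} and Corollary~\ref{cor:rays}}

Let $\mathcal K_d$ be the cone of pairs $(y,K)$, with $y=(y_{uv})_{1\le u<v\le d}$ and $K$ real, such that
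\[
\sum y_{uv}|x_u-x_v|\le K\qquad\text{for all }x\in\{0,1\}^d.
\]
This is the cone of valid inequalities of the cut polytope. Put $s=d+1$ and $t=d+2$. For $x\in\R^{d+2}$ define
\[
\Phi(x)=\sum_{u<v\le d}y_{uv}|x_u-x_v|-K|x_s-x_t|-N\sum_{v\le d}\bigl(|x_v-x_s|+|x_v-x_t|-|x_s-x_t|\bigr).
\]
If $\Phi\le0$ everywhere, then $(y,K)\in\mathcal K_d$, as we see by taking $x_s=0$ and $x_t=1$. Conversely, suppose that $(y,K)\in\mathcal K_d$ and $N\ge\|y\|$, and let $x$ be a $0/1$ vector. If $x_s\ne x_t$, the last sum vanishes. If $x_s=x_t$ and $x$ is not constant, the last sum is at least $2$. So $\Phi\le0$ on $0/1$ vectors. For real $x$, the value $\Phi(x)$ is the integral over $\theta\in\R$ of $\Phi$ at the indicator vector of $\{u:x_u>\theta\}$. So $\Phi\le0$ everywhere.

Write $\Phi(x)=\sum_{u<v\le d+2}b_{uv}|x_u-x_v|$. Take $k=3$ and $L=4(d+2)$. For $u,v\in[d+2]$ consider the linear forms
\begin{align*}
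D_{uv}&=a_1(2u+1)+a_2(2v-1)+a_3(-2u-2v),\\
E_{uv}&=a_1(2u)+a_2(2v)+a_3(-2u-2v).
\end{align*}
Both have the form $a(\ii)$ with $\ii\in\mathcal T$. Define $c\in\R^{\mathcal T}$ by
\[
\bar f_c(a)=\sum_{u<v}b_{uv}|D_{uv}|-N'\Bigl(\sum_{u\le v}|E_{uv}|+\sum_v|D_{vv}|\Bigr).
\]
Given an array, put $x_u=a_1(2u+1)-a_1(2u)$. Then $x_u-x_v=D_{uv}-E_{uv}-D_{vv}+E_{vv}$. Hence $\bar f_c(a)\le\Phi(x)$ if $N'\ge\|b\|$. Conversely, given $x$, take $a_1(2u+1)=x_u$ and $a_2(2v-1)=-x_v$, and let all other entries be zero. Then $\bar f_c(a)=\Phi(x)$ for every $N'$.

The exponent vector of $R=R_{c,N''}$ depends linearly on $(y,K,N,N',N'')$. By Proposition~\ref{prop:polygon} and Lemma~\ref{lem:trop}, we have shown:
\begin{enumerate}
\item[(a)] if $(y,K)\notin\mathcal K_d$, then $R$ is unbounded for all $N,N',N''$;
\item[(b)] if $(y,K)\in\mathcal K_d$, $N\ge\|y\|$, $N'\ge\|b\|$ and $N''\ge N_3\|c\|$, then $R\le1$.
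\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:conp}]
Let $y$ be the indicator vector of the edges of a graph, and let $K$ be an integer with $0\le K\le d^2$. We can choose integers $N,N',N''$ of polynomial size that satisfy the bounds in (b). By (C1), both $\Bounded_3$ and $\Valid_3$ are coNP-hard. Lemma~\ref{lem:blocks} extends this to all $k\ge3$.

It remains to give short certificates of unboundedness. We use the tropical criterion, as in \cite{SG}. Give the edges of the grid network the weights $e^\theta$, where $\theta$ is a real vector. Let $\tau_I(\theta)$ be the largest sum of $\theta$ along a path family contributing to $\Delta_I$. By Proposition~\ref{prop:networks}, the difference $\log\Delta_I-\tau_I$ is bounded. So $\prod\Delta_I^{c_I}$ is unbounded if and only if $\sum c_I\tau_I(\theta)\ge1$ for some $\theta$.

Given such a $\theta$, fix an optimal family for each $I$. The conditions that these families are optimal and that the sum is at least $1$ are linear inequalities in $\theta$, each of polynomial bit size. They therefore have a rational solution of polynomial bit size \cite[Chapter 10]{Schr}. Such a solution can be checked in polynomial time, because $\tau_I(\theta)$ is the optimal value of a network flow problem.
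\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rays}]
By (a), (b) and Lemma~\ref{lem:blocks}, the cone $\mathcal K_d$ is a shadow of $\cB_{3,m}$ for some $d=\Omega(m)$. If $\cB_{3,m}$ has $q$ generators, then $\mathcal K_d$ is a shadow $\pi(\Lambda^{-1}(\R_{\ge0}^q))$ of an orthant. By Farkas' lemma its dual cone is $(\pi^*)^{-1}(\Lambda^*(\R_{\ge0}^q))$, which is again a shadow of $\R_{\ge0}^q$. This dual cone is linearly isomorphic to the cone over the cut polytope on $d$ vertices. So the cut polytope is a linear image of a polyhedron defined by equations and $q$ inequalities. Fiorini, Massar, Pokutta, Tiwary and de Wolf \cite{FMPTW} proved that this forces $q\ge2^{\Omega(d)}$.
\end{proof}

\section{Removing the constant term}\label{sec:four}

Polygons produce the function $g$, whereas in Section~\ref{sec:forms} we need $h=g-\log4$. The following proposition supplies the difference.

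\begin{proposition}\label{prop:four}
There is a ratio $R_0$ on $\TP_{7061,7061}$, with rational exponents, such that $\sup R_0=4$.
\end{proposition}

We first record some estimates. The function $h$ is even and convex, with $h(0)=0$, $|h'|\le1$ and $h''\le\frac12$. For $t\ge0$ we have $h'(t)=\tanh(t/2)\ge t/(2+t)$, and hence $h(t)\ge t^2/(4+2t)$. It follows that
\begin{equation}\label{eq:rho}
\tfrac13\rho(t)\le h(t)\le\rho(t),\qquad\text{where }\rho(t)=\min(t^2/4,|t|).
\end{equation}

\subsection{Ratios from noncrossing graphs}

Let $\Gamma$ be a simple graph on $\nu$ linearly ordered vertices, whose edges can be drawn as noncrossing arcs above a line. Direct the edges from left to right and give them positive weights. For $u\le v$ and a set $S$ of vertices strictly between them, let $Z_{uv}(S)$ be the total weight of the paths from $u$ to $v$ that avoid $S$.

\begin{lemma}\label{lem:graph}
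Let $F$ be a product of rational powers of nonzero polynomials $Z_{uv}(S)$. There is a ratio on $\TP_{\nu,\nu}$, with rational exponents, whose supremum equals the supremum of $F$ over all positive weights.
\end{lemma}

\begin{proof}
Attach to each vertex $v$, from below, a source $s_v$ by an edge of weight $1$ and a sink $t_v$ by an edge of weight $d_v>0$. Order the boundary as $s_1,t_1,\dots,s_\nu,t_\nu$. The boundary measurement matrix has entry $(-1)^{v-u}Q_{uv}d_v$ in row $u$ and column $t_v$. Here $Q=(\mathrm{Id}-W)^{-1}$, and $W$ is the weighted adjacency matrix of the directed graph $\Gamma$. By Proposition~\ref{prop:networks}, all these matrices lie in one positroid cell $\Pi_\cM\subset\Gr_{\nu,2\nu}^{\ge0}$.

Every point of this cell arises in this way. Indeed, it can be written in the same form, with $d_v>0$ and with $Q$ upper unitriangular. Each entry of $Q^{-1}$ is a Pl\"ucker coordinate times a positive factor and a fixed sign. So the sign pattern of $Q^{-1}$ is constant on the cell, and $\mathrm{Id}-Q^{-1}$ is a positive weighting of $\Gamma$.

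Let $\Sigma$ be the set of sources. Then $d_v=\Delta_{(\Sigma\setminus s_v)\cup t_v}/\Delta_\Sigma$. Let $I$ be obtained from $\Sigma$ by removing $s_w$ for $w\in S\cup u$ and adding $t_w$ for $w\in S\cup v$. In a path family for $I$, each $w\in S$ lies on the path $s_w\to w\to t_w$. So $\Delta_I/\Delta_\Sigma=Z_{uv}(S)\prod_{w\in S\cup v}d_w$. Thus $F$ is the restriction to $\Pi_\cM$ of a ratio in the coordinates of $\cM$, and Corollary~\ref{cor:transfer} applies.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:four}}

Let $q=42^2=1764$. Let $\Gamma$ have the $7061$ vertices $0,1,\dots,4q+4$ and the following edges:
\begin{itemize}
\item all edges $v\to v+1$, and all edges $v\to v+2$ with $v$ even;
\item the edges $4j-4\to4j$ for $1\le j\le q$;
\item the edge $0\to4q+4$, whose weight we call $\omega$.
\end{itemize}

Fix $j\in[q+1]$. For $\varepsilon=\varepsilon'\varepsilon''\in\{0,1\}^2$, define a set $S_j(\varepsilon)$ as follows. It contains $4j-3$ if $\varepsilon'=0$, it contains $4j-1$ if $\varepsilon''=0$, and it contains $4j-2$ if $\varepsilon=00$ and $j\le q$. Put
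\[
z_j(\varepsilon)=Z_{4j-4,4j}(S_j(\varepsilon)),\qquad z_j^*=Z_{4j-4,4j}(\{4j-3,4j-1\}),\qquad w_j=\log\frac{z_j(00)z_j(11)}{z_j(10)z_j(01)}.
\]
Let $f_1$ and $f_2$ be the weights of the edges $4j-4\to4j-2$ and $4j-2\to4j$. Let $F_1>f_1$ and $F_2>f_2$ be the total path weights between the same pairs of vertices. For $j\le q$, let $b$ be the weight of the edge $4j-4\to4j$. Then
\[
z_j(00)=b,\quad z_j(10)=b+F_1f_2,\quad z_j(01)=b+f_1F_2,\quad z_j(11)=b+F_1F_2,\quad z_j^*=b+f_1f_2.
\]
For $j=q+1$ the four values $z_j(\varepsilon)$ are $f_1f_2$, $F_1f_2$, $f_1F_2$ and $F_1F_2$, so $w_{q+1}=0$.

For $j\le q$, expanding the product shows that $z_j(10)z_j(01)\ge f_1f_2\,z_j(11)$. Equivalently, $z_j^*/z_j(00)\le1+e^{-w_j}$. Therefore
\begin{equation}\label{eq:kappa}
\kappa_j:=w_j+2\log\frac{z_j^*}{z_j(00)}\le g(w_j).
\end{equation}

For a string $\boldsymbol\varepsilon=(\varepsilon_1,\dots,\varepsilon_{q+1})$ of $2q+2$ bits, put $Y(\boldsymbol\varepsilon)=\prod_jz_j(\varepsilon_j)$ and $G(\boldsymbol\varepsilon)=\log(Y(\boldsymbol\varepsilon)/\omega)$. We have
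\[
\omega=Z_{0,4q+4}(\{4\}),\qquad\omega+Y(\boldsymbol\varepsilon)=Z_{0,4q+4}\Bigl(\bigcup_jS_j(\varepsilon_j)\Bigr).
\]
So $e^{g(G(\boldsymbol\varepsilon))}=(\omega+Y)^2/(\omega Y)$ is a Laurent monomial in the polynomials $Z_{uv}(S)$.

For each $\chi\in\{\pm1\}^q$, choose a string $\boldsymbol\varepsilon(\chi)$ with exactly $q+1$ ones, such that for $j\le q$ the two bits of $\varepsilon_j$ are equal if and only if $\chi_j=1$. To do this, use $00$ and $11$ alternately at the places where $\chi_j=1$, and correct the count with $\varepsilon_{q+1}$. Let $\E$ denote the average when $\chi$ is uniform and $\boldsymbol\varepsilon$ is either $\boldsymbol\varepsilon(\chi)$ or its bitwise complement, with equal probability. Define
\[
\log F=\frac2q\sum_{j=1}^q\kappa_j-\E\,g(G(\boldsymbol\varepsilon)).
\]
By Lemma~\ref{lem:graph}, it suffices to show that $\sup F=4$.

For the lower bound, take $b=f_1=f_2=1$ and $F_1=F_2=T$ for every $j$, and take $\omega=T^{q+1}$. As $T\to\infty$, each $\kappa_j$ tends to $\log4$, and each $G(\boldsymbol\varepsilon)$ that occurs tends to $0$. So $F\to4$.

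For the upper bound, put $S=\sum_{j\le q}\chi_jw_j$ and $\sigma=(\sum_{j\le q}w_j^2)^{1/2}$. The mean of $G$ at $\boldsymbol\varepsilon(\chi)$ and at its complement is $\gamma+S/4$, where $\gamma$ does not depend on $\chi$. We have $\E S^2=\sigma^2$ and $\E S^4\le3\sigma^4$, so H\"older's inequality gives Khintchine's bound $\E|S|\ge\sigma/\sqrt3$. Since $S$ is symmetric,
\[
\E|G|\ge\E|\gamma+S/4|\ge\tfrac14\E|S|\ge\sigma/7.
\]
Jensen's inequality and \eqref{eq:rho} give $\E\,h(G)\ge\frac13\rho(\sigma/7)$. Using \eqref{eq:rho} again, with the Cauchy--Schwarz inequality, we get
\[
\sum_{j\le q}h(w_j)\le\min(\sigma^2/4,\,42\sigma)\le294\,\rho(\sigma/7)\le882\,\E\,h(G)=\frac q2\,\E\,h(G).
\]
By \eqref{eq:kappa} we conclude that
\[
\log F\le\log4+\frac2q\sum_{j\le q}h(w_j)-\E\,h(G)\le\log4.
\]
This proves Proposition~\ref{prop:four}. \qed

\section{From nonnegative forms to inequalities}\label{sec:forms}

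Fix $p\ge2$ and put $r=2p^2$. In this section, $C\ge1$ denotes a constant depending only on $p$, which may change from line to line. For $x\in\R^d$, put $x_0=0$ and $x_{-i}=-x_i$. For $\ii\in\{-d,\dots,d\}^r$ let $x(\ii)=x_{i_1}+\dots+x_{i_r}$. We consider functions
\begin{equation}\label{eq:F}
F(x)=\sum_\ii c_\ii\,h(x(\ii)).
\end{equation}
We call $c$ \emph{symmetric} if $c_\ii$ is unchanged when $\ii$ is permuted or replaced by $-\ii$. Averaging makes any $c$ symmetric, without changing $F$ or increasing $\|c\|$.

\subsection{Forms as leading terms}

\begin{lemma}\label{lem:psi}
For each $l\ge1$ there is a rational linear combination $\psi_l(t)$ of $h(t),h(2t),\dots,h(lt)$ such that $\psi_l(t)=t^{2l}+O(t^{2l+2})$ near $0$, and $\psi_l(t)\ge\lambda_l\min(t^{2l},|t|)$ on $\R$ for some $\lambda_l>0$.
\end{lemma}

\begin{proof}
Let $D(t)$ be the divided difference of the function $s\mapsto h(\sqrt s\,t)$ at the $l+1$ points $0,1,4,\dots,l^2$. The product formula for $\cosh$ gives
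\[
h(\sqrt s\,t)=2\sum_{n\ge1}\log\Bigl(1+\frac{st^2}{(2n-1)^2\pi^2}\Bigr).
\]
For $t\ne0$, the $l$-th derivative in $s$ of each summand has sign $(-1)^{l-1}$. By the mean value theorem for divided differences, $D(t)$ has this sign too. As $|t|\to\infty$, the quotient $D(t)/|t|$ tends to the divided difference of $\sqrt s$, which is nonzero and has the same sign. Finally $D(t)=\eta_lt^{2l}+O(t^{2l+2})$, where $\eta_l$ is the coefficient of $t^{2l}$ in $h$. This coefficient is rational, and it has sign $(-1)^{l-1}$ by the product formula. Take $\psi_l=D/\eta_l$.
\end{proof}

Let $P$ be a form of degree $2p$ on $\R^d$. Expand each of its monomials by the polarization identity
\[
x_{i_1}\cdots x_{i_{2p}}=\frac1{4^p(2p)!}\sum_{\chi\in\{\pm1\}^{2p}}\chi_1\cdots\chi_{2p}\,(\chi_1x_{i_1}+\dots+\chi_{2p}x_{i_{2p}})^{2p}.
\]
Then replace each power $(\,\cdot\,)^{2p}$ by $\psi_p(\,\cdot\,)$, and call the result $F_P$. Put
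\[
F_{P,N}(x)=F_P(x)+N\sum_{i=1}^d\psi_{p+1}(x_i).
\]
Every argument of $h$ in this expression is a sum of at most $r$ of the numbers $\pm x_i$. So $F_{P,N}$ has the form \eqref{eq:F}, with a symmetric vector $c$ that depends linearly on $(P,N)$ and satisfies $\|c\|\le C(\|P\|+d|N|)$.

\begin{lemma}\label{lem:leading}
If $F_{P,N}\ge0$ for some $N$, then $P\ge0$. If $P\ge0$, then $F_{P,N}\ge0$ for all $N\ge C\|P\|$.
\end{lemma}

\begin{proof}
The first claim holds because $\epsilon^{-2p}F_{P,N}(\epsilon x)\to P(x)$ as $\epsilon\to0$. For the second, let $|x|=\max|x_i|$. We have $|F_P-P|\le C\|P\|\,|x|^{2p+2}$ for $|x|\le1$, and $|F_P|\le C\|P\|\,|x|$ for all $x$. So $P\ge0$ implies $F_P\ge-C\|P\|\min(|x|^{2p+2},|x|)$. Now apply Lemma~\ref{lem:psi} with $l=p+1$.
\end{proof}

\subsection{Identifying variables}

Different sides of a polygon carry independent variables, so we cannot use the same $x_i$ twice. We therefore introduce independent real variables $t_j(i)$, for $j\in[r]$ and $-d\le i\le d$, and put $t(\ii)=\sum_jt_j(i_j)$. Let $\mathcal Z$ be the set of all permutations of the tuples $(i,-i,0,\dots,0)$ with $0\le i\le d$. For $F$ as in \eqref{eq:F}, define
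\[
T(t)=\sum_\ii c_\ii\,h(t(\ii))+N'\sum_{\ii\in\mathcal Z}h(t(\ii)).
\]
The second sum penalizes disagreement between the copies. It is only quadratic in the disagreement, but this is enough, because symmetry cancels the linear term of the first sum.

\begin{lemma}\label{lem:copies}
Let $c$ be symmetric. Then $\inf T\le\inf F$ for every $N'$, with equality if $N'\ge C\|c\|$.
\end{lemma}

\begin{proof}
Setting $t_j(i)=x_i$ gives $T(t)=F(x)$. Conversely, given $t$, put
\[
x_i=\frac1{2r}\sum_{j=1}^r\bigl(t_j(i)-t_j(-i)\bigr),\qquad\delta(\ii)=t(\ii)-x(\ii),\qquad\eta=\max_{\ii\in\mathcal Z}|t(\ii)|.
\]

We first bound $\delta$. Let $\tau_j(i)=t_j(i)-t_j(0)$, so that $t(\ii)=t(\mathbf0)+\sum_j\tau_j(i_j)$. For $j\ne j'$ we have $|\tau_j(i)+\tau_{j'}(-i)|\le2\eta$. Since $r\ge3$, for fixed $i$ any two of the $2r$ numbers $\tau_j(i)$ and $-\tau_j(-i)$ differ by at most $6\eta$. Their average is $x_i$. Hence $|\delta(\ii)|\le(6r+1)\eta$.

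Next, the function $\mu(\ii)=c_\ii h'(x(\ii))$ is invariant under permutations of $\ii$ and odd under $\ii\mapsto-\ii$. The average of $\pm t(\pm\pi\ii)$, over both choices of the common sign and all permutations $\pi$, is $x(\ii)$. Therefore $\sum\mu(\ii)t(\ii)=\sum\mu(\ii)x(\ii)$, that is, $\sum\mu(\ii)\delta(\ii)=0$.

Finally, the bounds on $h'$ and $h''$ give $|h(u+\delta)-h(u)-h'(u)\delta|\le2\rho(\delta)$ for all real $u$ and $\delta$. Using \eqref{eq:rho}, we obtain
\[
\sum_\ii c_\ii\,h(t(\ii))\ge F(x)-2\|c\|\,\rho\bigl((6r+1)\eta\bigr)\ge F(x)-6(6r+1)^2\|c\|\,h(\eta).
\]
The sum over $\mathcal Z$ is at least $h(\eta)$. So $T(t)\ge F(x)$ when $N'\ge6(6r+1)^2\|c\|$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:real} and~\ref{thm:shadow}}

Apply the last construction to $F=F_{P,N}$. Write $T(t)=\sum c'_\ii\,h(t(\ii))$ and put $\sigma=\sum c'_\ii$. We use Proposition~\ref{prop:polygon} for a polygon with $2r=4p^2$ sides and $L=d$. Identify $\ii$ with the zero-sum tuple $(i_1,-i_1,\dots,i_r,-i_r)$, and extend $c'$ by zero to the other tuples. As $a$ runs over all arrays, the numbers $t_j(i)=a_{2j-1}(i)+a_{2j}(-i)$ take arbitrary real values, and
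\[
f_{-c'}(a)=-T(t)-\sigma\log4.
\]
Let $A'$ and $A''$ be diagonal blocks of a totally positive matrix $A$, as in Lemma~\ref{lem:blocks}, with $4p^2$ and $7061$ rows. Define
\begin{equation}\label{eq:final}
R(A)=R_{-c',N''}(A')\,R_0(A'')^\sigma.
\end{equation}
The exponent vector of $R$ is a linear function of $(P,N,N',N'')$. The coefficients of this function are rational, with a common denominator depending only on $p$.

\begin{proposition}\label{prop:final}
If $R\le1$ for some $N,N',N''$, then $P\ge0$. Conversely, if $P\ge0$, then $R\le1$ whenever
\[
N\ge C\|P\|,\qquad N'\ge C\|c\|,\qquad N''\ge C\|c'\|.
\]
\end{proposition}

\begin{proof}
Suppose that $R\le1$. By Lemma~\ref{lem:blocks}, the right side of \eqref{eq:final} is at most $1$ for all totally positive $A'$ and $A''$. Letting $R_0(A'')$ tend to $4$ gives $\sup R_{-c',N''}\le4^{-\sigma}$. So $T\ge0$ by Proposition~\ref{prop:polygon}. Then $F_{P,N}\ge0$ by Lemma~\ref{lem:copies}, and $P\ge0$ by Lemma~\ref{lem:leading}.

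Now suppose that $P\ge0$ and that the three bounds hold. Lemmas~\ref{lem:leading} and~\ref{lem:copies} give $T\ge0$, and Proposition~\ref{prop:polygon} gives $R_{-c',N''}\le4^{-\sigma}$. Since $N'\ge\|c\|$, we have $\sigma\ge0$. So $R_0^\sigma\le4^\sigma$ by Proposition~\ref{prop:four}, and $R\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shadow}]
Let $\Lambda$ send $(P,N,N',N'')$ to the exponent vector of $R$, and let $\pi$ send it to $P$. Proposition~\ref{prop:final} says that $\pi(\Lambda^{-1}(\cC_{k,m}))=\cP_{d,2p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
For fixed $k$ there are polynomially many minors, each an explicit polynomial in the entries. Introduce variables for the minors and for the partial products in the numerator and denominator. The existence of a totally positive matrix violating the inequality then becomes a system of polynomial size. So $\Valid_k\in\forall\R$.

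For hardness take $p=2$, so that \eqref{eq:final} uses $16+7061=7077$ rows. Let $P$ be a quartic form as in Lemma~\ref{lem:quartic}. Choose in turn the smallest integers $N,N',N''$ that satisfy the bounds of Proposition~\ref{prop:final}. These integers, the number of columns and the exponents of $R$ are all bounded by a polynomial in $d$ and $\|P\|$. The ratio $R_0$ is fixed once and for all. So a fixed positive power of $R$ is an integral ratio that can be written down in polynomial time. It is at most $1$ if and only if $P\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wild}]
Scheiderer \cite{Sch} proved that $\cP_{4,4}$ is not a linear image of a spectrahedron. In particular it is not polyhedral. Being a linear image of a spectrahedron passes to shadows, so Theorem~\ref{thm:shadow} gives (2).

Suppose that $\cC'$ is a subcone as in (1). Then $\pi(\Lambda^{-1}(\cC'))$ is a polyhedral subcone of $\cP_{4,4}$. It contains every rational point of $\cP_{4,4}$, because $\Lambda$ is rational and $N,N',N''$ can be taken to be integers. These points are dense in $\cP_{4,4}$, so $\cP_{4,4}$ would be polyhedral. This proves (1).

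For (3), let $A'=(a_{ij})$ be a $2\times2$ block. Both $u=a_{12}a_{21}/(a_{11}a_{22})$ and $1-u$ are ratios, and $u$ takes all values in $(0,1)$. Let $0<\lambda<1$ and $\sigma\ge0$. By Lemma~\ref{lem:blocks} and Proposition~\ref{prop:four}, the ratio $u^\lambda(1-u)^{1-\lambda}R_0(A'')^\sigma$ lies in $\cC_{k,m}$ if and only if
\[
\sigma\log4\le-\lambda\log\lambda-(1-\lambda)\log(1-\lambda).
\]
The function on the right is not algebraic on any interval, so $\cC_{k,m}$ is not semialgebraic.
\end{proof}

\end{document}
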